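\documentclass{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\n}{\mathrm{n}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\pass}[1]{(\!|#1|\!)}
\newcommand{\step}[1]{\xmapsto{#1}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\con}{\mathrel{\dot\to}}
\newcommand{\sbis}{\mathrel{\dot\sim}}
\newcommand{\wbis}{\mathrel{\dot\approx}}
\newcommand{\case}{\mathbf{case}\;}
\newcommand{\match}{\mathrm{match}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\rcv}{\mathsf{rcv}}
\newcommand{\tap}{\mathsf{tap}}
\newcommand{\idle}{\mathsf{idle}}
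\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{Sorted Psi-calculi with Unrestricted Pattern Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a sorted psi-calculus, a match has finitely many results. They depend only on the message and the pattern, and mention no other names. Under these restrictions, Borgstr\"om et al.\ proved the congruence and structural properties of strong and weak bisimilarity.

We prove these properties for arbitrary equivariant matching and arbitrary channel connectivity. A match may consult the assertions in force, extract private names from them, have infinitely many results, and create names. Bisimulation acquires some further observations. They are redundant when matching depends only on the message and the pattern, so our theorem specialises to the earlier ones. In general they are exactly what compositionality demands: once observers can report the result of a match, two agents are bisimilar if and only if they are related by an ordinary bisimulation that is preserved by parallel composition. This holds in both the strong and the weak case.
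\end{abstract}
\maketitle

\section{Introduction}

Applied process calculi describe data by equations or constraints, and take data apart by pattern matching. It is natural to combine the two, by matching modulo the equations currently in force or by reading a value from a constraint store. Psi-calculi~\cite{BJPV11} offer both mechanisms, but keep them separate.

The sorted psi-calculi of Borgstr\"om, Gutkovas, Parrow, Victor and {\AA}man Pohjola~\cite{sorted} make matching a parameter. Their main result \cite[Theorems 3.19--3.21]{sorted} establishes the structural laws and the congruence properties of bisimilarity in every instance that meets certain requisites on channels and on matching. {\AA}man Pohjola~\cite{AP20} later removed the requisites on channels, for unsorted calculi in which matching is defined by substitution. In this paper we remove both groups of requisites, let matching depend on the environment, and determine which observations bisimulation then has to make.

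\subsection{Background: Sorted psi-calculi}

The agent $\overline M N.P$ offers the term $N$ on the channel $M$. The agent $\underline K(\lambda\tilde x)X.Q$ waits on $K$ for a term that matches the pattern $X$. They communicate if the channels are connected and $\match(N,\tilde x,X)$ contains some $\tilde L$, and the receiver continues as $Q[\tilde x:=\tilde L]$. An agent $\pass\Psi$ contributes the assertion $\Psi$ to its surroundings. Assertions decide connectivity and the guards of conditionals, but have no influence on matching. Moreover, every name in $\tilde L$ must come from $N$ or from $(\lambda\tilde x)X$. This requisite is there to make scope extension sound.

\subsection{Extension: Matching against assertions}

Take first-order terms over names, a constant $c$ and a binary symbol $\mathsf{enc}$. Assertions are finite sets of equations, conditions test their equational consequences, and channels are connected when they are identical. In the environment $\Theta$, let the results of a match be all $\tilde L$ with $\Theta\vdash N=X[\tilde x:=\tilde L]$. Ordinary bisimilarity is not compositional in this calculus.

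\begin{exa}\label{ex:one}
The agents $(\nu a)(\pass{a=c}\mid\overline d a.\nil)$ and $(\nu a)\overline d a.\pass{a=c}$ entail the same conditions and have the same output, with the same derivative. Only the first can communicate with $\underline d(\lambda)c.\nil$.
\end{exa}

\begin{exa}\label{ex:two}
The agents $(\nu b)(\pass{y=\mathsf{enc}(b,k)}\mid\underline b(\lambda x)x.\nil)$ and $(\nu b)\pass{y=\mathsf{enc}(b,k)}$ have the same assertions and no input, output or silent transitions. Put them in parallel with $\overline d y.\nil\mid\underline d(\lambda x)\mathsf{enc}(x,k).\overline x c.\nil$. The communication on $d$ yields the private name $b$, although its owner takes no part. A second communication is then possible only with the first agent.
\end{exa}

We therefore add actions that say what a given receiver would obtain, either from the agent itself or from a third party in the presence of the agent.

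\subsection{Extension: Undetermined names}\label{sec:undet}

A match may also leave part of its result unconstrained, as happens modulo an erasing equation. Suppose that the pattern $\mathsf{any}(x)$ accepts every message, with every name as a result. Put $P_z=\underline d(\lambda x)\mathsf{any}(x).\overline z c.\nil$. If the input rule offered every result, then $P_x$ and the choice $P_x+P_b$ would have the same transitions. Yet in the context $(\nu b)([\,]\mid\underline b(\lambda y)y.\nil)$ the choice can use $b$, whereas scope extension moves $P_x$ out of the scope of $b$. To keep $b$ private, we instantiate the names that a match leaves undetermined by new restricted names. Matching can thus generate nonces.

\subsection{Related work}

The closest results are those of~\cite{sorted} and~\cite{AP20}. From the latter we take the idea of testing connectivity once, between the two prefixes that communicate. Weak bisimulation for psi-calculi is due to Johansson et al.~\cite{JBPV10}. Their comparison with barbed equivalence also suggested the conditions that express static implication in Section~\ref{sec:opt}.

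Matching against a store is familiar from concurrent constraint programming with universally quantified asks~\cite{OV08}. For linear concurrent constraint languages, Haemmerl\'e~\cite{Hae11} uses actions that extrude hidden variables of the store, and proves that bisimilarity coincides with barbed congruence. Our probes play a similar role, for an arbitrary logic that need not be monotonic and an arbitrary matching function.

Collecting conditions before checking them is standard in symbolic semantics~\cite{JVP12}. Labelling a transition with the missing part of a reaction follows Leifer and Milner~\cite{LM00}. Our treatment of replication adapts the up-to argument for the pi-calculus~\cite{SW01}.

\subsection{Results and outline}

Section~\ref{sec:defs} defines the calculi. Section~\ref{sec:meta} proves the structural and congruence properties for all of them (Theorem~\ref{thm:main}), without relying on earlier meta-theory. Section~\ref{sec:cons} shows that the ordinary definitions of bisimulation suffice whenever matching depends only on the message and the pattern, even if it creates names. It also shows that our relations are those of~\cite{sorted,AP20} on the calculi treated there. Section~\ref{sec:opt} proves that the new observations cannot be weakened (Theorem~\ref{thm:opt}).

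\section{Definitions}\label{sec:defs}

We work with sorted nominal sets~\cite{Pit03,sorted}. There are infinitely many names of each name sort, and permutations respect sorts. We write $\n(T)$ for the finite support of $T$, and $a\fresh T$ for $a\notin\n(T)$. Permutations act on sets elementwise, so for instance the set of all names has empty support.

\subsection{Inherited parameters}

\begin{defi}[Data, logic and sorts]\label{def:par}
We assume nominal sets of terms $K,L,M,N$, patterns $X$, conditions $\varphi$ and assertions $\Psi,\Theta$, with the following equivariant structure.
\begin{enumerate}
\item An entailment relation $\Psi\vdash\varphi$, and a condition $M\con K$ (\emph{connectivity}) for each pair of terms.
\item A composition $\otimes$ of assertions with a unit $\one$. They form a commutative monoid modulo a congruence $\simeq$ that entailment respects.
\item Sorts of terms and patterns, and for each $X$ a set $\vars(X)$ of sets of names that may be bound in $X$. Relations on sorts say which subjects may send which objects, which subjects may receive with which patterns, and which terms may replace which names. Some name sorts are \emph{restrictable}.
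\item An operation $T\sigma$ on each of the four sets. Here a \emph{substitution} $\sigma=[\tilde x:=\tilde L]$ has distinct $\tilde x$, and each $L_i$ may replace $x_i$.
\end{enumerate}
We keep the requisites on substitution of \cite[Definition 2.4]{sorted}. If $\tilde y\fresh T,\tilde x$, then $T[\tilde x:=\tilde L]=((\tilde x\ \tilde y)\cdot T)[\tilde y:=\tilde L]$. The sort of $M\sigma$ permits every use as subject or object that the sort of $M$ permits. If $\tilde z\in\vars(X)$ and $\tilde z\fresh\sigma$, then $\tilde z\in\vars(X\sigma)$, and every subject that may receive with $X$ may receive with $X\sigma$. For patterns the renaming law is required only in this last situation.
\end{defi}

Connectivity need not be symmetric or transitive.

\subsection{New parameter for matching}

We write $p$ for an alpha-equivalence class $(\lambda\tilde x)X$, where $\tilde x\in\vars(X)$ are distinct.

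\begin{defi}[Matching]\label{def:match}
A \emph{calculus} consists of the parameters above and an equivariant function $\match(\Theta,M,N,K,p)$ that depends on $\Theta$ only up to $\simeq$. Its values are arbitrary sets of sequences $\tilde L$ such that $[\tilde x:=\tilde L]$ is a substitution. Matching is \emph{local} if it depends only on $N$ and $p$.

The \emph{undetermined} names of a result $\tilde L$ are the restrictable names in
\[\n(\tilde L)\setminus\n\bigl(\match(\Theta,M,N,K,p),\,N,\,p\bigr).\]
\end{defi}

Here $\Theta$ is the environment, $M$ and $K$ are the sending and receiving channels, and $N$ is the message. In Example~\ref{ex:two} the set of results is $\{b\}$, so $b$ is determined. In Section~\ref{sec:undet} every name outside the message is undetermined.

\subsection{Agents}

Agents are taken up to alpha-equivalence and are given by
\[P::=\overline MN.P\ \big|\ \underline K(\lambda\tilde x)X.P\ \big|\ \case\tilde\varphi:\tilde P\ \big|\ (\nu a)P\ \big|\ (P\mid P)\ \big|\ {!P}\ \big|\ \pass\Psi .\]
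The empty case is $\nil$, and a case with one branch is written $\mathbf{if}\ \varphi\ \mathbf{then}\ P$. An agent is \emph{guarded} if all its assertions lie under prefixes. As in~\cite{sorted}, we consider only \emph{well-formed} agents: prefixes respect the sorts and $\vars$, restricted names are restrictable, and the operands of case and replication are guarded.

Substitution acts on agents homomorphically, avoiding capture. By structural induction it preserves well-formedness and satisfies the renaming law. Applying that law with two disjoint choices of $\tilde y$ gives
\begin{equation}\label{eq:sub}
\n(P[\tilde x:=\tilde L])\subseteq(\n(P)\setminus\tilde x)\cup\n(\tilde L).
\end{equation}

\emph{Structural congruence} $\equiv$ is the least congruence that makes $(\mid,\nil)$ a commutative monoid and satisfies the following laws. Here $\mu$ is a prefix that neither contains nor binds $a$, and $a\fresh Q,\tilde\varphi$.
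\begin{gather*}
{!P}\equiv P\mid{!P}\qquad(\nu a)\nil\equiv\nil\qquad(\nu a)(\nu b)P\equiv(\nu b)(\nu a)P\qquad\mu.(\nu a)P\equiv(\nu a)\mu.P\\
Q\mid(\nu a)P\equiv(\nu a)(Q\mid P)\qquad\case\tilde\varphi:(\nu a)\tilde P\equiv(\nu a)\,\case\tilde\varphi:\tilde P
\end{gather*}
Congruent agents have the same support, and substitution preserves $\equiv$.

\subsection{Frames and transitions}

The \emph{frame} $(\nu D)\Theta$ of $P$ consists of the product $\Theta$ of its unguarded assertions and the sequence $D$ of its restrictions outside prefixes, cases and replications. We write $\Psi,P\vdash\varphi$ if $\Psi\otimes\Theta\vdash\varphi$, with $D$ chosen fresh for $\Psi$ and $\varphi$. This is invariant under $\equiv$. \emph{Static implication} $P\le_\Psi Q$ means that $\Psi,P\vdash\varphi$ implies $\Psi,Q\vdash\varphi$ for all $\varphi$. By equivariance it is preserved by restricting a name that is fresh for $\Psi$.

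An agent $R=\pass{\Psi_1}\mid\dots\mid\pass{\Psi_k}\mid G$ with $G$ guarded and $k\ge0$ is \emph{flat}, and we put $\Psi_R=\Psi_1\otimes\dots\otimes\Psi_k$. If $P$ has frame $(\nu D)\Theta$ with $D$ fresh, then $P\equiv(\nu D)R$ for a flat $R$ with $\Psi_R\simeq\Theta$.

The semantics has two layers. A step records what an agent contributes to an interaction. A transition adds the contribution of the surroundings and checks the whole.

\begin{defi}[Events and steps]
The \emph{events}, with their \emph{given names} $\g$, are:
\begin{itemize}
\item $\snd(M,N)$, with given names $\n(M,N)$;
\item $\rcv(K,p,\tilde L)$, with given names $\n(K,p)$, where $\underline Kp$ is a well-formed prefix and $[\tilde x:=\tilde L]$ is a substitution;
\item $\tap(K,N)$, with given names $\n(K)$;
\item $\idle$, with no names.
\end{itemize}
A \emph{record} $\ell$ is a finite multiset of assertions, conditions, and $\snd$ and $\rcv$ events. We write $\Psi_\ell$ for the product of its assertions and $\ev(\ell)$ for its events. All names of an assertion or condition are given, and $\g$ extends to multisets by union. \emph{Steps} $P\step{B;\ell}P'$, where $B$ is a finite set of \emph{opened} names, are defined in Table~\ref{tab:steps}.
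\end{defi}

\begin{table}[t]
\begin{gather*}
\textsc{Idle}\ \frac{P\text{ is a prefix, case or replication}}{P\step{\emptyset;\emptyset}P}\qquad
\textsc{Ass}\ \ \pass\Psi\step{\emptyset;\{\Psi\}}\pass\Psi\\[1ex]
\textsc{Out}\ \ \overline MN.P\step{\emptyset;\{\snd(M,N)\}}P\\[1ex]
\textsc{In}\ \ \underline K(\lambda\tilde x)X.P\step{\emptyset;\{\rcv(K,(\lambda\tilde x)X,\tilde L)\}}P[\tilde x:=\tilde L]\\[1ex]
\textsc{Case}\ \frac{P_i\step{B;\ell}P'\quad\ev(\ell)\ne\emptyset\quad B\fresh\tilde\varphi,\tilde P}{\case\tilde\varphi:\tilde P\step{B;\ell+\{\varphi_i\}}P'}\qquad
\textsc{Rep}\ \frac{P\mid{!P}\step{B;\ell}P'}{{!P}\step{B;\ell}P'}\\[1ex]
\textsc{Par}\ \frac{P\step{B_1;\ell_1}P'\quad Q\step{B_2;\ell_2}Q'\quad B_1\fresh Q,B_2\quad B_2\fresh P}{P\mid Q\step{B_1\cup B_2;\ell_1+\ell_2}P'\mid Q'}\\[1ex]
\textsc{Scope}\ \frac{P\step{B;\ell}P'\quad a\fresh B,\ell}{(\nu a)P\step{B;\ell}(\nu a)P'}\qquad
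\textsc{Open}\ \frac{P\step{B;\ell}P'\quad a\in\g(\ell)\setminus B}{(\nu a)P\step{B\cup\{a\};\ell}P'}
\end{gather*}
\caption{Steps. The names in $B$ are not binding.}\label{tab:steps}
\end{table}

A tap stands for an outside listener that sees a message without matching it. Note that in \textsc{Par} a name opened on one side may occur in a result $\tilde L$ on the other.

\begin{lem}\label{lem:step}
Every agent has a step without events. For every step $P\step{B;\ell}P'$:
\begin{enumerate}
\item $P'$ is well-formed, the names in $B$ are restrictable and fresh for $P$, $B\subseteq\g(\ell)\subseteq\n(P)\cup B$, and $\n(P')\subseteq\n(P,\ell)$.
\item If $B\fresh\Psi,\varphi$, then $\Psi\otimes\Psi_\ell\vdash\varphi$ iff $\Psi,P\vdash\varphi$.
\item If $\ell$ has no events, then it has no conditions and $P\equiv(\nu B)P'$. If moreover $P$ is flat, then $B=\emptyset$.
\item A permutation that fixes each name in $\n(P)\cup B$ and each event in $\ell$ fixes $P'$.
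\end{enumerate}
Furthermore:
\begin{enumerate}
\item[(5)] The steps of $!P$ with at most $k$ events are those of $k$ parallel copies of $P$ with at most $k$ events, with $!P$ added to the derivative, up to $\equiv$.
\end{enumerate}
\end{lem}
\begin{proof}
Existence is by induction on the agent, and (1)--(4) are by rule induction. In (1), rule \textsc{In} uses~\eqref{eq:sub}. For (2), each unguarded assertion is recorded exactly once, and each restricted name in it is opened. So $(\nu B)\Psi_\ell$ is the frame of $P$, up to the monoid laws, the order of binders and vacuous binders. For (4), choose the binders in \textsc{In} and \textsc{Scope} among the names that the permutation fixes. For (5), a derivation unfolds $!P$ finitely often and ends in \textsc{Idle}. By (3), copies that contribute no event can be added or absorbed.
\end{proof}

\begin{defi}[Meetings and actions]
A \emph{meeting} is a multiset of events of one of the following three forms. An assertion $\Theta$ \emph{enables} it under the stated condition.
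\[\begin{array}{ll}
\{\idle\}&\text{always}\\
\{\snd(M,N),\tap(K,N)\}&\Theta\vdash M\con K\\
\{\snd(M,N),\rcv(K,p,\tilde L)\}&\Theta\vdash M\con K\text{ and }\tilde L\in\match(\Theta,M,N,K,p)
\end{array}\]
For an enabled meeting $m$, let $\mathrm{new}(\Theta,m)$ be the set of undetermined names of $\tilde L$ in the third case, and empty otherwise.

An \emph{action} $\alpha=(\nu A)\gamma$ consists of a submultiset $\gamma$ of a meeting and a set $\bn(\alpha)=A\subseteq\n(\gamma)\setminus\g(\gamma)$ of restrictable names. The \emph{ordinary} actions are $\tau$ (with $\gamma$ empty), inputs $\{\snd\}$, outputs $\{\tap\}$, and $\{\idle\}$. The others are \emph{deliveries} $\{\rcv\}$, \emph{probes} $\{\snd,\rcv\}$ and \emph{tests} $\{\snd,\tap\}$.
\end{defi}

An action lists what the surroundings supply, which is why an input is labelled by a send. Since $\match$ is equivariant, an enabled meeting satisfies
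\begin{equation}\label{eq:meet}
\text{every restrictable name of $m$ is in }\n(\Theta)\cup\g(m)\cup\mathrm{new}(\Theta,m).
\end{equation}

\begin{defi}[Transitions]
We write $\Psi\rhd P\tr{(\nu A)\gamma}P'$ if there is a step $P\step{B;\ell}P_1$ such that the following hold, where $\Theta=\Psi\otimes\Psi_\ell$, $m=\ev(\ell)+\gamma$ and $C=\mathrm{new}(\Theta,m)$.
\begin{enumerate}
\item $\Theta$ entails the conditions in $\ell$, and $m$ is a meeting that $\Theta$ enables.
\item $B\cup C\fresh\Psi,\g(\gamma)$ and $C\fresh P,B$.
\item $A=(B\cup C)\cap\n(\gamma)$ and $P'\equiv(\nu\,(B\cup C)\setminus A)P_1$.
\end{enumerate}
We write $\Psi\rhd P\Rightarrow P'$ for a possibly empty sequence of $\tau$-transitions in $\Psi$.
\end{defi}

The names in $(B\cup C)\setminus A$ are called \emph{hidden}. They are fresh for $\Psi,P,\gamma$ and $P'$, so by equivariance they can be chosen fresh for anything else. In particular, $\Psi$ may be replaced by any equivalent assertion for which $A$ is fresh. Lemma~\ref{lem:step}(1) and~\eqref{eq:meet} give the following.

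\begin{lem}[Preservation]\label{lem:supp}
If $\Psi\rhd P\tr{(\nu A)\gamma}P'$, then $P'$ is well-formed and its restrictable names lie in $\n(\Psi,P,\gamma)$.\qed
\end{lem}

\section{Meta-theory}\label{sec:meta}

\subsection{Bisimulation}

By a \emph{relation} we mean an equivariant set of triples $(\Psi,P,Q)$ that is closed under $\simeq$, under $\equiv$, and under replacing $\Psi$ by any $\Psi\otimes\Psi'$. Closure under $\simeq$ and $\equiv$ is left implicit when we exhibit a relation. Relations are composed at a common $\Psi$.

An assertion $\Psi'$ is \emph{admissible} for a delivery or probe $(\nu A)\gamma$ with result $\tilde L$ if every permutation of $A$ that fixes $\tilde L$ also fixes $\Psi'$. For other actions every assertion is admissible. The reason for the restriction is that a receiver of an unordered set of new names cannot tell them apart. It is vacuous when terms are syntax trees.

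\begin{defi}[Bisimulation]\label{def:bis}
$\RR$ \emph{progresses weakly} to $\TT$, written $\RR\rightarrowtail\TT$, if the following holds whenever $\RR(\Psi,P,Q)$ and $\Psi\rhd P\tr\alpha P'$ with $\bn(\alpha)\fresh Q$.
\begin{enumerate}
\item If $\alpha=\tau$, there is $Q'$ with $\Psi\rhd Q\Rightarrow Q'$ and $\TT(\Psi,P',Q')$.
\item Otherwise, for every admissible $\Psi'$ there are $Q_1,Q_2,Q'$ with
\begin{gather*}
\Psi\rhd Q\Rightarrow Q_1\tr\alpha Q_2,\qquad P\le_\Psi Q_1,\\
\Psi\otimes\Psi'\rhd Q_2\Rightarrow Q',\qquad\TT(\Psi\otimes\Psi',P',Q').
\end{gather*}
\end{enumerate}
\emph{Strong} progress demands exactly one $\tau$-transition in (1) and none in (2). A \emph{bisimulation} is a symmetric relation that progresses to itself. The largest strong and weak bisimulations are $\sbis$ and $\wbis$. \emph{Ordinary} bisimulations are defined in the same way, with $\alpha$ ranging over ordinary actions only.
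\end{defi}

The idle action is always possible and leaves the agent unchanged. Its clause is static equivalence in the strong case and weak static implication in the weak case. So the ordinary clauses are those of \cite[Definitions 3.1 and 3.6]{sorted}.

\begin{defi}[Congruences]
$P\doteq_\Psi Q$ means that $P\wbis_\Psi Q$ and that, in every $\Psi\otimes\Psi'$, each $\tau$-transition of either agent is answered by at least one $\tau$-transition of the other, with weakly bisimilar derivatives. We write $P\sim_\Psi Q$ if $P\tilde\sigma\sbis_\Psi Q\tilde\sigma$ for all sequences $\tilde\sigma$ of substitutions, and $P\approx_\Psi Q$ if $P\tilde\sigma\doteq_\Psi Q\tilde\sigma$ for all such sequences.
\end{defi}

The root condition in $\doteq$ concerns the first transition only, as in~\cite{JBPV10}. We read \cite[Definition 3.7]{sorted} in the same way.

\begin{thm}\label{thm:main}
In every calculus and for every $\Psi$, the relations $\sbis_\Psi$, $\wbis_\Psi$, $\sim_\Psi$ and $\approx_\Psi$ have the following properties.
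\begin{enumerate}
\item All four are equivalences that contain $\equiv$.
\item All four are preserved by parallel composition, restriction of a name $a\fresh\Psi$, output prefix and replication.
\item $\sbis_\Psi$, $\sim_\Psi$ and $\approx_\Psi$ are preserved by case.
\item $\sim_\Psi$ and $\approx_\Psi$ are preserved by input prefixes with binders $\tilde x\fresh\Psi$. Each of $\sbis_\Psi$ and $\wbis_\Psi$ relates $\underline K(\lambda\tilde x)X.P$ to $\underline K(\lambda\tilde x)X.Q$ if it relates $P[\tilde x:=\tilde L]$ to $Q[\tilde x:=\tilde L]$ for all $\tilde L$.
\end{enumerate}
In particular, $\sim_\one$ and $\approx_\one$ are congruences.
\end{thm}

These are the properties established in~\cite{sorted}, with the convention $\tilde x\fresh\Psi$ made explicit as in~\cite{Ben12}. The rest of this section is the proof. We treat the strong and weak cases together, and write $\asymp$ for $\sbis$ or $\wbis$.

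\subsection{Structural laws and transitivity}

\begin{lem}\label{lem:struct}
If $P\equiv Q$ and $P\step{B;\ell}P'$, then $Q\step{B;\ell}Q'$ for some $Q'\equiv P'$. Hence $P$ and $Q$ have the same transitions.
\end{lem}
\begin{proof}
We prove the claim and its converse by induction on the derivation of $P\equiv Q$. Congruent agents have the same support, so freshness conditions carry over. Closure under the operators then follows from the rules. For input we use that substitution preserves $\equiv$, and for replication we use Lemma~\ref{lem:step}(5). It remains to check the laws.

Under any bracketing of a parallel composition, \textsc{Par} adds the records of the components. It requires their sets of opened names to be pairwise disjoint and fresh for all components. Since $\nil$ has only the \textsc{Idle} step, the monoid laws follow. The law for replication follows from \textsc{Rep} and Lemma~\ref{lem:step}(3).

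Each remaining law moves or removes a restriction $(\nu a)$. If \textsc{Scope} is applied to it, we may take $a$ fresh for everything else, and then \textsc{Scope} commutes with the adjacent rule. For input this is the equation $((\nu a)P)[\tilde x:=\tilde L]=(\nu a)(P[\tilde x:=\tilde L])$. Rule \textsc{Open} does not apply to $(\nu a)\nil$ or $(\nu a)\mu.P$, since $a\notin\g(\ell)$. It commutes with another \textsc{Open}, and with \textsc{Case} because $a\fresh\tilde\varphi$.

Finally, consider \textsc{Open} for $(\nu a)(Q\mid P)$, where $Q$ contributes $(B_1;\ell_1)$ and $P$ contributes $(B_2;\ell_2)$. As $a\fresh Q,B_1$, Lemma~\ref{lem:step}(1) gives $a\notin\g(\ell_1)$. So $a\in\g(\ell_2)$, and we can apply \textsc{Open} before \textsc{Par}. Conversely, if \textsc{Par} follows \textsc{Open}, then $B_1\fresh a,(\nu a)P$. So $B_1\fresh P$, and the two rules can again be exchanged.
\end{proof}

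\begin{lem}\label{lem:comp}
If $\RR\rightarrowtail\TT$ and $\mathcal Z\rightarrowtail\mathcal Z$, then $\RR\mathcal Z\rightarrowtail\TT\mathcal Z$.
\end{lem}
\begin{proof}
Let $\RR(\Psi,P,Q)$, $\mathcal Z(\Psi,Q,T)$ and $\Psi\rhd P\tr\alpha P'$ with $\bn(\alpha)\fresh T$. By equivariance we may choose $Q$ with $\bn(\alpha)\fresh Q$. Let $T$ answer, one at a time, the transitions in the answer of $Q$. At the visible transition use the same $\Psi'$; the bound names are still fresh there by Lemma~\ref{lem:supp}. The required static implication follows by transitivity of $\le_\Psi$.
\end{proof}

By these lemmas $\asymp$ is an equivalence that contains $\equiv$. So is $\doteq$, because a nonempty sequence of $\tau$-transitions has a nonempty answer. Substitution preserves $\equiv$, so Theorem~\ref{thm:main}(1) follows.

\subsection{Restriction and parallel composition}

\begin{lem}\label{lem:res}
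Let $\Psi\rhd P\tr{(\nu A)\gamma}P'$, and let $a\fresh\Psi,A,\g(\gamma)$ be restrictable.
\begin{enumerate}
\item If $a\fresh\gamma$, then $\Psi\rhd(\nu a)P\tr{(\nu A)\gamma}(\nu a)P'$.
\item Otherwise $\Psi\rhd(\nu a)P\tr{(\nu A\cup\{a\})\gamma}P'$.
\end{enumerate}
Up to $\equiv$, every transition of a restriction arises in one of these ways from an alpha-variant of it. In the first case $a$ can be any sufficiently fresh name.
\end{lem}
\begin{proof}
Choose the hidden names distinct from $a$, so that $a\notin B\cup C$. If $a\in\g(\ell)$, apply \textsc{Open}. Then $a$ is hidden or bound according to whether it is fresh for $\gamma$. If $a\notin\g(\ell)$, then $a\fresh\Theta,\g(m),C$. By~\eqref{eq:meet} we have $a\fresh\ell,\gamma$, and \textsc{Scope} gives (1).

Conversely, a step of a restriction ends in \textsc{Open}, or in \textsc{Scope} with a name that can be chosen fresh. In both cases the premise gives a transition of the body, with the same $\Theta$, $m$ and $C$.
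\end{proof}

Let $\RR^\nu$ consist of the triples $(\Psi,(\nu D)P,(\nu D)Q)$ with $\RR(\Psi,P,Q)$ and $D\fresh\Psi$. It is a relation, since $D$ can be renamed.

\begin{lem}\label{lem:upto}
If $\RR\rightarrowtail\RR^\nu$, then $\RR^\nu\rightarrowtail\RR^\nu$. The same holds when only ordinary actions are considered.
\end{lem}
\begin{proof}
Use induction on the length of $D$. Invert a transition of $(\nu a)P$ by Lemma~\ref{lem:res}. In case (1) take $a\fresh\Psi'$, and lift the whole answer of $Q$ by (1). In case (2) the name $a$ is bound in the action, hence fresh for both restricted agents, and both can be written with the binder $a$. The assertion $\Psi'$ remains admissible when $a$ is removed from the bound names. Lift $Q\Rightarrow Q_1$ by (1) and the visible transition by (2), and keep the rest of the answer. In both cases restriction preserves the static implication.
\end{proof}

Thus bisimilarity and ordinary bisimilarity are preserved by restriction. The next lemma is the reason for our choice of actions: whatever a neighbour does becomes part of the action of $P$.

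\begin{lem}[Decomposition]\label{lem:par}
Let $R$ be flat. Then $\Psi\rhd P\mid R\tr{(\nu A)\gamma}S$ iff there are a step and a transition
\[R\step{B;\ell}R_1,\qquad\Psi\otimes\Psi_R\rhd P\tr{(\nu A_1)(\gamma+\ev(\ell))}P'\]
such that
\begin{enumerate}
\item $\Psi\otimes\Psi_R,P\vdash\varphi$ for every condition $\varphi$ in $\ell$;
\item $B\fresh\Psi,P,\g(\gamma)$ and $A_1\fresh\Psi,R,B$;
\item $A=(A_1\cup B)\cap\n(\gamma)$ and $S\equiv(\nu H)(P'\mid R_1)$, where $H=(A_1\cup B)\setminus A$.
\end{enumerate}
\end{lem}
\begin{proof}
A step of $P\mid R$ consists of steps $P\step{B_0;\ell_0}P_1$ and $R\step{B;\ell}R_1$, and $\Psi_\ell\simeq\Psi_R$. The transitions of $P\mid R$ and of $P$ concern the same meeting $\ev(\ell_0)+\ev(\ell)+\gamma$ and, up to $\simeq$, the same assertion $\Psi\otimes\Psi_R\otimes\Psi_{\ell_0}$. So they have the same set $C$ of new names.

Suppose that $P\mid R$ has the transition. Then $B_0\cup C$ is fresh for $\Psi,R,B,\g(\gamma)$, and hence for $\g(\ell)$. So $P$ has the stated transition, with $A_1=(B_0\cup C)\cap\n(\gamma+\ev(\ell))$, and (2) holds. Item (1) is Lemma~\ref{lem:step}(2). The names hidden in the transition of $P$ are fresh for $R$ and $\ell$, hence for $R_1$. Scope extension now gives (3).

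Conversely, choose the names hidden in the transition of $P$ fresh for $\Psi,R,B$ and $\ell$. With (2) this gives $B_0\cup C\fresh\Psi,R,B$. So \textsc{Par} applies, and the freshness conditions for a transition of $P\mid R$ hold. The conditions in $\ell$ are entailed by (1) and Lemma~\ref{lem:step}(2). The bound names and the derivative are computed as before.
\end{proof}

When $\ell$ has no events we have $B=\emptyset$ and $R_1\equiv R$. The lemma then says that a transition $P\tr\alpha P'$ in $\Psi\otimes\Psi_R$ with $\bn(\alpha)\fresh\Psi,R$ \emph{lifts} to $P\mid R\tr\alpha P'\mid R$ in $\Psi$.

\begin{lem}\label{lem:cpar}
$\asymp$ and $\doteq$ are preserved by parallel composition and restriction.
\end{lem}
\begin{proof}
Let $\RR$ consist of the triples $(\Psi,P\mid R,Q\mid R)$ with $R$ flat and $P\asymp_{\Psi\otimes\Psi_R}Q$. We show that $\RR\rightarrowtail\RR^\nu$.

Take $\Psi\rhd P\mid R\tr\alpha S$ with $\alpha=(\nu A)\gamma$ and $A\fresh Q$. Let $\Psi'$ be admissible for $\alpha$, with $\Psi'=\one$ if $\alpha=\tau$. Decompose the transition by Lemma~\ref{lem:par}, with $H$ renamed to be fresh for $Q$ and $\Psi'$. Then $A_1\cup B\fresh Q$. Let $\beta$ be the action of $P$. If $\beta=\tau$, then $\ell$ has no events, and we lift the answer of $Q$.

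Suppose that $\beta\ne\tau$. The agent $R_1$ consists of the assertions of $R$ and a derivative $G_1$ of its guarded part. Let $(\nu D)\Theta$ be the frame of $G_1$, with $D$ fresh for everything so far. Then $R_1\equiv(\nu D)R_2$, where $R_2$ is flat and $\Psi_{R_2}\simeq\Psi_R\otimes\Theta$.

We claim that $\Psi'\otimes\Theta$ is admissible for $\beta$. Let $\beta$ contain a receive with result $\tilde L$, and let $\pi$ be a permutation of $A_1$ that fixes $\tilde L$. As $A_1\fresh R,B$, Lemma~\ref{lem:step}(4) shows that $\pi$ fixes $G_1$. It also fixes each name in $D$, so it fixes $\Theta$. If the receive belongs to $\gamma$, then $A_1\subseteq A$, and $\pi$ fixes $\Psi'$ by admissibility. Otherwise $\alpha$ is $\tau$ or an input, so $A=\emptyset$ and $A_1\subseteq H\fresh\Psi'$. This proves the claim.

Therefore $Q$ has an answer
\[\Psi\otimes\Psi_R\rhd Q\Rightarrow Q_1\tr\beta Q_2,\qquad\Psi\otimes\Psi'\otimes\Psi_{R_2}\rhd Q_2\Rightarrow Q',\]
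with $P\le_{\Psi\otimes\Psi_R}Q_1$ and $P'\asymp_{\Psi\otimes\Psi'\otimes\Psi_{R_2}}Q'$. The static implication transfers item (1) of Lemma~\ref{lem:par} to $Q_1$, and gives $P\mid R\le_\Psi Q_1\mid R$. By Lemma~\ref{lem:supp} we have $B\fresh Q_1$ and $D\fresh Q_2$. So Lemmas~\ref{lem:par} and~\ref{lem:res} yield
\begin{gather*}
\Psi\rhd Q\mid R\Rightarrow Q_1\mid R\tr\alpha(\nu H)(\nu D)(Q_2\mid R_2),\\
\Psi\otimes\Psi'\rhd(\nu H)(\nu D)(Q_2\mid R_2)\Rightarrow(\nu H)(\nu D)(Q'\mid R_2).
\end{gather*}
As $S\equiv(\nu H)(\nu D)(P'\mid R_2)$, the derivatives are related by $\RR^\nu$.

By Lemma~\ref{lem:upto}, $\RR^\nu$ is a bisimulation. Every agent is congruent to a restricted flat agent, so the claim for $\asymp$ follows. In the argument above a $\tau$-transition receives a nonempty answer whenever $\beta\ne\tau$. If $\beta=\tau$ and $P\doteq Q$, the answer can be chosen nonempty. Restriction does not change the length of an answer. This proves the claim for $\doteq$.
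\end{proof}

\subsection{The remaining operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}, concluded]
\emph{Prefixes.} The agents $\mu.P$ and $\mu.Q$ have trivial frames and steps with the same records. So they have the same actions, provided bound and hidden names are fresh for both. Up to a common restriction of hidden names, the derivatives are the agents themselves, or $P$ and $Q$ for an output prefix, or $P[\tilde x:=\tilde L]$ and $Q[\tilde x:=\tilde L]$ for an input prefix. If these continuations are related by $\asymp_\Psi$, then Lemma~\ref{lem:upto} gives $\mu.P\asymp_\Psi\mu.Q$. Neither agent has a $\tau$-transition, so the root condition holds too.

\emph{Case.} Let $P_i\sbis_\Psi Q_i$ for all $i$, or $P_i\doteq_\Psi Q_i$ for all $i$. These hypotheses persist when $\Psi$ is extended. Consider an action $(\nu A)\gamma$, with $A$ fresh for both case agents. If $\gamma$ is a whole meeting, the step has no events. Such a transition is available to both case agents or to neither, and leaves them unchanged.

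If $\gamma$ is not a whole meeting, the step has an event. The transitions of a case agent with such actions are those of its branches $i$ with $\Psi\vdash\varphi_i$. The answer of $Q_i$ to $P_i$ can be chosen nonempty, and it begins with $\tau$ or with $(\nu A)\gamma$. So $\case\tilde\varphi:\tilde Q$ can perform it. Static implication is unaffected, since cases and their branches have trivial frames. Hence adding these pairs of case agents to $\asymp$ gives a bisimulation, and the root condition holds.

\emph{Replication.} Let $\RR$ consist of the triples $(\Psi,R\mid{!P},R\mid{!Q})$, where $P\asymp_\Psi Q$ are guarded and $R$ is arbitrary. Suppose that $\Psi\rhd R\mid{!P}\tr\alpha S$ with $\bn(\alpha)\fresh Q$. A meeting has at most two events. So Lemma~\ref{lem:step}(5) gives $\Psi\rhd R\mid P\mid P\tr\alpha R'$ with $S\equiv R'\mid{!P}$.

By Lemma~\ref{lem:cpar} and transitivity, $R\mid P\mid P\asymp_\Psi R\mid Q\mid Q$. So the latter agent has an answer that ends in some $R''\asymp R'$. Lift it along the flat agent $!Q$. This gives an answer of $R\mid{!Q}\equiv R\mid Q\mid Q\mid{!Q}$, and in the final environment
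\[(R'\mid{!P})\ \RR\ (R'\mid{!Q})\asymp(R''\mid{!Q}).\]
Thus $\RR\rightarrowtail\RR{\asymp}$. By Lemma~\ref{lem:comp}, $\RR{\asymp}$ progresses to itself, and by the same lemma so does ${\asymp}\RR{\asymp}$. The latter is symmetric, so it is a bisimulation. Taking $R=\nil$ gives ${!P}\asymp_\Psi{!Q}$. If $P\doteq_\Psi Q$, then $P\mid P\doteq_\Psi Q\mid Q$, so the answer to an initial $\tau$ can be chosen nonempty.

\emph{Substitution closure.} Fix $\tilde\sigma$. Binders that are fresh for $\Psi$ can, by equivariance, be renamed to be fresh for $\tilde\sigma$ as well. Then $\tilde\sigma$ commutes with every operator, and the results for $\sbis$ and $\doteq$ give those for $\sim$ and $\approx$. For input, apply the hypothesis to $\tilde\sigma$ followed by $[\tilde x:=\tilde L]$.
\end{proof}

\section{Recovering Standard Psi-calculi}\label{sec:cons}

\subsection{Local matching}

\begin{thm}\label{thm:local}
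If matching is local, then $\sbis$ and $\wbis$ are the largest ordinary strong and weak bisimulations. So Theorem~\ref{thm:main} holds for the ordinary definitions, with no requisite on connectivity, on the number of results, or on the names in them.
\end{thm}
\begin{proof}
We check that ordinary bisimilarity satisfies the other clauses.

In any calculus, a test has no bound names and leaves the agent unchanged. By Lemma~\ref{lem:step}(2), $P$ can perform it iff $\Psi,P\vdash M\con K$. So the answer to the idle action is also an answer to the test.

With local matching, the set of results is supported by $\n(N,p)$. Hence $C$ is the set of all restrictable names in $\n(\tilde L)\setminus\n(N,p)$. In a probe, $B$ is fresh for $N,p$ and $C$, and so for $\tilde L$. Thus $A=C$, and the agent is unchanged. Any agent $Q_1$ with $A\fresh Q_1$ and $\Psi,Q_1\vdash M\con K$ can perform the same probe. The answer to the idle action again suffices.

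Consider a delivery $(\nu A)\{\rcv(K,p,\tilde L)\}$ from $P$ to $P'$, with hidden names fresh for $Q$ and $\Psi'$. Let its step open $B$ and send $N$, and put $A_0=B\cap\n(N)$. The same step gives an output $(\nu A_0)\{\tap(K,N)\}$ to some $P''$, where
\[A=(A_0\cap\n(\tilde L))\cup C,\qquad P'\equiv(\nu A_0\setminus A)P''.\]
Let $Q\Rightarrow Q_1\to Q_2\Rightarrow Q'$ answer this output for the extension $\Psi'$. We have $A_0\fresh p,C$, and $C\fresh Q_1$ by Lemma~\ref{lem:supp}. Since matching is local, the step of $Q_1$, with fresh hidden names, also gives the delivery. Its derivative is $(\nu A_0\setminus A)Q_2$. By Lemma~\ref{lem:res} this evolves to $(\nu A_0\setminus A)Q'$, which is ordinarily bisimilar to $P'$ by Lemma~\ref{lem:upto}.
\end{proof}

\subsection{The earlier semantics}

A sorted psi-calculus in the sense of~\cite{sorted} is a calculus with symmetric and transitive connectivity, and with local matching that has no undetermined names. Its transitions, here written $\to_{\mathrm o}$, are defined in \cite[Table 1]{sorted}. A prefix may act with any subject that is connected to its own. The communication rule joins an output with subject $M$ and an input with subject $K$ when $M$ and $K$ are connected. Each parallel component acts in the environment extended by the frame of the other. The rules for case, replication and restriction are the usual ones. The order of bound names in a label is immaterial \cite[Lemma 4.3]{sorted}.

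A calculus of~\cite{AP20} has one sort, arbitrary connectivity, and the local matching $\{\tilde L:N=X[\tilde x:=\tilde L]\}$, again without undetermined names. It is a calculus in our sense provided substitution preserves pattern variables, so that its agents are closed under substitution. Its transitions carry a \emph{provenance}, which is the subject of the acting prefix under its binders. The communication rule requires the subject on each label to be the provenance of the other transition. We take these binders fresh for both agents.

For both semantics we use the published result that structurally congruent agents are strongly bisimilar in every environment (\cite[Theorem 3.19]{sorted} and \cite[Section 3.1]{AP20}).

\begin{thm}\label{thm:cons}
On these calculi, the four relations of Theorem~\ref{thm:main} coincide with those defined from $\to_{\mathrm o}$.
\end{thm}
\begin{proof}
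Let $\alpha$ be $\tau$, an input or an output, with fresh bound names. We first prove two claims for the semantics of~\cite{sorted}.

(a) \emph{If $S=(\nu D)R$ with $R$ flat and $\Psi\rhd S\tr\alpha_{\mathrm o}S'$, then $\Psi\rhd S\tr\alpha S'$.} Use induction on the derivation. Prefixes, case and replication are immediate, using symmetry for input. Restriction is Lemma~\ref{lem:res}, and the parallel rule is lifting. Communication occurs only between guarded agents, whose frames do not change the environment $\Theta$ up to $\simeq$. Let the subjects on the two labels be $M$ and $K$. The induction hypothesis gives steps with events $\snd(M_0,N)$ and $\rcv(K_0,p,\tilde L)$, where $\Theta$ entails $M_0\con M$ and $K\con K_0$. The rule provides $M\con K$, so $\Theta\vdash M_0\con K_0$. With fresh hidden names, \textsc{Par} combines the two steps into the required $\tau$-transition.

(b) \emph{If $\Psi\rhd P\tr\alpha P'$, then $\Psi\rhd S\tr\alpha_{\mathrm o}S'$ for some $S\equiv P$ and $S'\equiv P'$.} By Lemmas~\ref{lem:struct} and~\ref{lem:res} we may assume that $P$ is flat. Let the step be $P\step{B;\ell}P_1$. Unfold the replications that it uses, and move the restrictions that it opens to the top, adding vacuous restrictions to unused branches. This gives $P\equiv(\nu B)R$, with $R$ flat and $R\step{\emptyset;\ell}P_1$.

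Translate the derivation of this last step rule by rule. Components without events become passive operands of the parallel rule. Where $\snd(M,N)$ meets $\rcv(K,p,\tilde L)$, use the communication rule, with subject $K$ on the output and $M$ on the input. Its connectivity premises follow from $M\con K$ by symmetry. The rules for restriction then restore $(\nu B)$.

For the semantics of~\cite{AP20} only communication needs a different argument. In (a), add to the induction hypothesis that the provenance is the subject of the recorded event, with its opened names bound. The subject on the output label is then $K_0$ itself, for a fresh choice of the receiver's opened names. So the hypothesis for the sender already gives $\Theta\vdash M_0\con K_0$. In (b) all provenance binders at the communication are vacuous, and the subjects chosen above are the ones its rule asks for. Neither claim now uses symmetry or transitivity.

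Relate $P$ in the earlier transition system to $Q$ in ours, in the environment $\Psi$, when they are strongly bisimilar in $\Psi$ for $\to_{\mathrm o}$. Every agent is congruent to a restricted flat one. So (a), (b), Lemma~\ref{lem:struct} and the cited structural laws make this an ordinary strong bisimulation between the two systems. It relates each agent to itself. Composing with it on both sides, as in Lemma~\ref{lem:comp}, carries ordinary strong and weak bisimulations from either system to the other, and preserves the root condition. Theorem~\ref{thm:local} completes the proof.
\end{proof}

\section{Optimality of the New Observations}\label{sec:opt}

Examples~\ref{ex:one} and~\ref{ex:two} show that ordinary bisimilarity must be refined. We now show that our refinement is the coarsest possible. An arbitrary calculus may have no means of reporting what it has received, so we first supply them.

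\begin{defi}[Reporting extension]
The calculus $I^+$ extends a calculus $I$, whose data and agents we call \emph{old}. It has no new patterns and no new matches.
\begin{itemize}
\item There are new terms $o$, $\langle\tilde L\rangle$ and $[\tilde x]$, for old terms $\tilde L$ and distinct names $\tilde x$. They have a new sort, whose only use is that such terms may be sent on one another.
\item Assertions are pairs $(\Psi,n)$ with $\Psi$ old and $n\in\mathbb N$. They are composed and compared componentwise, the counters being added. We identify $\Psi$ with $(\Psi,0)$. There are also \emph{templates} $f[\tilde x]$, where $f$ is a finitely supported function from sequences of old terms to old assertions, and $\tilde x\fresh f$. Except under substitution, a template behaves as $(\one,0)$.
\item Old conditions and matching ignore the counter. A match that involves a new term has no results.
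\item There are new conditions $\top$, $\bot$, $\mathsf{cnt}_k$ and $\mathsf{all}(\Phi,Z)$, where $\Phi$ is a set of old conditions supported by the finite set $Z$ of names. The assertion $(\Psi,n)$ entails $\top$ but not $\bot$, and entails $\mathsf{cnt}_k$ iff $n=k$. It entails $\mathsf{all}(\Phi,Z)$ iff $\Psi$ entails every $\varphi\in\Phi$ whose restrictable names outside $Z$ are fresh for $\Psi$.
\item The condition $o\con o$ is $\top$. Every other connectivity condition that involves a new term is $\bot$.
\item For $\sigma=[\tilde x:=\tilde L]$ we put $[\tilde x]\sigma=\langle\tilde L\rangle$, $(f[\tilde x])\sigma=(f(\tilde L),1)$ and $(\Psi,n)\sigma=(\Psi\sigma,n)$. In all other cases substitution sends new terms to $o$, templates to $(\one,0)$, and new conditions to $\bot$.
\end{itemize}
\end{defi}

This is a calculus. The renaming law holds because $(\tilde a\ \tilde b)\cdot\tilde x=\tilde b$ iff $\tilde x=\tilde a$, and because $\tilde x\fresh f$.

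The set $\Phi$ is closed under renaming names outside $Z$. So in evaluating $\mathsf{all}(\Phi,Z)$ we may require the restrictable names outside $Z$ to avoid any further finite set. Three facts follow. First, entailment respects $\simeq$. Second, static implication between old agents is the same in $I$ and $I^+$. Third, let $\Psi,P,Q$ be old, let $\Phi=\{\varphi\text{ old}:\Psi,P\vdash\varphi\}$, and let $Z$ contain $\n(\Psi,P)$ and the restrictable names of $Q$. Then
\begin{equation}\label{eq:all}
(\Psi,n),Q\vdash\mathsf{all}(\Phi,Z)\quad\text{iff}\quad P\le_\Psi Q .
\end{equation}

\begin{thm}\label{thm:opt}
Let $I$ be any calculus, and let $\Psi,P,Q$ be old. Then $P\sbis_\Psi Q$ in $I$ iff $(\Psi,P,Q)$ belongs to an ordinary strong bisimulation of $I^+$ that is preserved by parallel composition. The same holds for $\wbis$ and ordinary weak bisimulations.
\end{thm}
\begin{proof}
An old agent has the same transitions in $(\Psi,n)$ as it has in $I$ in the environment $\Psi$. So the triples $((\Psi,n),P,Q)$ with $P\asymp_\Psi Q$ in $I$ form a bisimulation of $I^+$. Bisimilarity in $I^+$ is an ordinary bisimulation, and Theorem~\ref{thm:main} shows that parallel composition preserves it. This proves one direction.

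Conversely, let $\RR$ be an ordinary bisimulation of $I^+$ that is preserved by parallel composition. For old $\Psi,P,Q$, let $\TT(\Psi,P,Q)$ hold if
\[\RR(\Psi_0,P\mid J,Q\mid J)\quad\text{and}\quad\Psi_0\otimes\Psi_J\simeq(\Psi,n)\]
for some $\Psi_0$, some $n$, and some parallel composition $J$ of assertions. We show that the symmetric relation $\TT$ is a bisimulation of $I$.

Let $\Psi\rhd P\tr\alpha P'$ with $\alpha=(\nu A)\gamma$ and $A\fresh Q$, and let $\Psi'$ be admissible. By equivariance we may choose $\Psi_0$ and $J$ with $A\fresh\Psi_0,J$. By Lemma~\ref{lem:par}, the transitions of $P\mid J$ in $\Psi_0$ are those of $P$ in $\Psi$, and likewise for $Q$. This settles ordinary actions. Tests follow as in Theorem~\ref{thm:local}. So let $\alpha$ be a delivery or a probe, with receive $\rcv(K,(\lambda\tilde x)X,\tilde L)$.

\emph{The observer.} Put $Y=\n(\tilde L,\Psi')\setminus A$. Define $f(\pi\cdot\tilde L)=\pi\cdot\Psi'$ for permutations $\pi$ that fix $Y$ pointwise, and let $f$ be $\one$ elsewhere. If such a $\pi$ fixes $\tilde L$, it permutes $A=\n(\tilde L)\setminus Y$, so it fixes $\Psi'$ by admissibility. Hence $f$ is well defined. It is supported by $Y$.

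Choose $\tilde x\fresh f$, let $Z=\n(\Psi,P,Q)$, and let $\Phi$ be as in~\eqref{eq:all}. Put
\begin{align*}
O&=\mathbf{if}\ \mathsf{cnt}_n\ \mathbf{then}\ \mathbf{if}\ \mathsf{all}(\Phi,Z)\ \mathbf{then}\ \underline K(\lambda\tilde x)X.\bigl(\pass{f[\tilde x]}\mid\overline o\,[\tilde x].\nil\bigr),\\
U(\tilde L')&=\pass{(f(\tilde L'),1)}\mid\overline o\,\langle\tilde L'\rangle.\nil .
\end{align*}
Then $A\fresh O$ and $\RR(\Psi_0,P\mid J\mid O,Q\mid J\mid O)$.

\emph{The challenge.} Let $\gamma_0$ be $\gamma$ without its receive. It is $\tau$ for a delivery and an input for a probe. By Lemmas~\ref{lem:par} and~\ref{lem:res},
\[P\mid J\mid O\ \tr{\gamma_0}\ (\nu A)(P'\mid J\mid U(\tilde L))\ \tr{(\nu A)\{\tap(o,\langle\tilde L\rangle)\}}\ P'\mid J\mid\pass{(\Psi',1)}.\]
Let $Q\mid J\mid O$ answer these two transitions in turn. After the first, extend the environment by $(\one,1)$ if $\gamma_0$ is an input. After the second, use the unit extension. By Lemma~\ref{lem:supp}, $A$ is fresh for the agent reached by the first answer.

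\emph{The answer.} The combined answer contains an output on $o$, so $O$ acts before that output. For a delivery it must act in a $\tau$-transition. For a probe it must act in the input itself. It cannot act later, because the counter then exceeds $n$. It cannot act earlier, because that would raise the counter, whereas static implication forces the agent that performs the input to entail $\mathsf{cnt}_n$.

So $O$ acts from a state $Q_1\mid J\mid O$ with $\Psi\rhd Q\Rightarrow Q_1$. The restrictable names of $Q_1$ lie in $Z$ by Lemma~\ref{lem:supp}. The second guard and~\eqref{eq:all} therefore give $P\le_\Psi Q_1$. By Lemma~\ref{lem:par},
\[\Psi\rhd Q_1\tr{(\nu A')\gamma'}Q_2,\]
where $A'$ is fresh and $\gamma'$ is $\gamma$ with some result $\tilde L'$ in place of $\tilde L$. The state becomes $(\nu A')(Q_2\mid J\mid U(\tilde L'))$. Nothing can receive on $o$, so all later $\tau$-transitions belong to $Q_2$ and its derivatives, in the environment $\Psi\otimes f(\tilde L')$.

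The output on $o$ has object $\langle\tilde L\rangle$ and bound names $A$. Since $A'\subseteq\n(\tilde L')$, Lemma~\ref{lem:res} shows that some renaming of $A'$ to $A$ turns $\tilde L'$ into $\tilde L$. This renaming fixes $\Psi$, $Q_1$, $f$ and the given names of $\gamma$. Applying it, we obtain
\[\Psi\rhd Q_1\tr\alpha Q_2,\qquad\Psi\otimes\Psi'\rhd Q_2\Rightarrow Q',\]
and the answer ends in $Q'\mid J\mid\pass{(\Psi',1)}$. Thus $\TT(\Psi\otimes\Psi',P',Q')$, witnessed by $J\mid\pass{(\Psi',1)}$.

In the strong case each of the two answers is a single transition, so both sequences $\Rightarrow$ are empty.
\end{proof}

\section{Conclusions and further work}

The structural and congruence properties of sorted psi-calculi hold for every equivariant, well-sorted notion of matching and every notion of connectivity. Undetermined names are created fresh. When matching is local, the ordinary definitions of bisimulation are enough. Otherwise deliveries and probes must be observed, and nothing more is needed.

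We have kept the monoid laws, the requisites on substitution and the well-formedness conditions of~\cite{sorted}. Optimality is proved relative to the ordinary labelled observations and the reporting extension. It is not a characterisation of barbed congruence within an arbitrary calculus. Unlike much of the earlier meta-theory, our proofs have not been machine-checked. A mechanisation and a symbolic semantics for probes are natural next steps.

\end{document}
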